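\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Emp}{\mathsf{Emp}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\mt}{\mathsf{m}}
\newcommand{\qd}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TM}{\widehat{T}^{\eps}_{n,k}}
\newcommand{\step}[2]{\begin{center}\textbf{#1 step:} #2\end{center}}

\title{An elementary analysis of trimmed means\\ for uniform mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
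Oliveira and Resende proved that trimmed means estimate the expectations of all functions in a class simultaneously, with optimal dependence on moments and on the level of adversarial contamination. Their proof applies Talagrand's concentration inequality, symmetrization and contraction to two empirical processes. We give a short proof that uses none of these tools and involves a single random event. Its only probabilistic prerequisites are the inequalities of Jensen and Markov. The argument covers the same estimator under the same hypotheses, gives smaller constants, and allows less trimming. We also recover their theorems on vector means and on regression.
\end{abstract}

\section{Introduction}

Many statistical procedures require estimates of a large family of expectations from one sample. Averages do this poorly when tails are heavy or when some observations have been tampered with. Catoni \cite{Catoni} showed that better estimators exist for a single heavy-tailed variable, and Minsker \cite{Minsker} studied the corresponding question for a class of functions. Oliveira and Resende \cite{OR} then improved on Minsker's bounds with a classical estimator, the trimmed mean. The purpose of this paper is to prove their theorem from first principles.

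\subsection{The trimmed mean}
Write $y_{(1)}\leq\dots\leq y_{(n)}$ for the ordered entries of $y\in\R^n$. Given an integer $0\leq k<n/2$, set
\[T_k(y):=\frac{1}{n-2k}\sum_{i=k+1}^{n-k}y_{(i)}.\]
This function is continuous, commutes with adding a constant to all entries, and satisfies $T_k(cy)=c\,T_k(y)$ for every $c\in\R$. To estimate the expectation of $f$, one applies $T_k$ to the observed values of $f$.

\subsection{This work}
The proof in \cite{OR} compares trimming with truncation to an interval $[-M,M]$. It needs two events: that no function in the class has many values outside this interval, and that all truncated averages are accurate. Each is obtained from Bousquet's form \cite{Bousquet} of Talagrand's inequality \cite{Talagrand}, with symmetrization and contraction controlling the expected supremum. We make two changes.

\subsubsection{Asymmetric truncation}
Let $\tau$ be truncation to $[-b,M]$, with $b<M$. Then $\tau(v)+\tau(-v)$ is nonnegative, and it equals $M-b$ when $|v|>M$. Upper bounds on the truncated sums of $g$ and $-g$ therefore already limit the number of large values of $g$. The first of the two events is no longer needed.

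\subsubsection{A direct exponential inequality}
Lemma \ref{lem:exp} bounds the exponential moment of the \emph{truncated} supremum by the expectation of the \emph{untruncated} one. It does the work of concentration, symmetrization and contraction together. The proof for one observation takes a few lines, and Jensen's inequality extends it to $n$ observations.

\subsection{More background}
The comparison of trimming with truncation by counting large values is due to Lugosi and Mendelson \cite{LM}, and was extended to general classes in \cite{OR}. We keep this idea. The later work that we know on uniform bounds for this estimator either quotes the theorem, as in \cite{BLOR}, or again treats a counting process and a truncated process with Bousquet's inequality, as in \cite{ORT}.

For a single function, Oliveira, Orenstein and Rico \cite{OOR} have a different proof, based on conditioning on two order statistics. They compare the contaminated trimmed mean with a shifted window of clean order statistics, as we do in Lemma \ref{lem:trim}.

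We have not found Lemma \ref{lem:exp} in the literature, but its proof has several precedents. Exponential moments of truncated variables are central to \cite{Catoni}. Changing one summand of a supremum while treating the others as arbitrary offsets is the usual way to prove the contraction principle \cite{LT,MZ}. Tensorizing a one-variable exponential inequality is Maurey's method \cite{Maurey}, which Samson \cite{Samson} applied to suprema of sums. Our interpolation, which averages over the observations not yet treated, resembles the random playouts of online learning \cite{RSS}. Other routes to Talagrand's inequality use entropy \cite{Ledoux,Bousquet} or the convex distance inequality \cite{Panchenko}.

\subsection{Organization}
Section \ref{sec:notation} fixes notation. Section \ref{sec:uniform} states the main theorem, and Section \ref{sec:regression} states its companion for regression. The main theorem is proved in Section \ref{sec:proofs} from two lemmata, whose proofs form Appendix \ref{app:lemmata}. Appendix \ref{app:regression} concerns regression only, and is the only place where we quote results on empirical processes.

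\section{Notation and terminology}\label{sec:notation}

\subsection{Samples and adversarial contamination}
We write $[n]=\{1,\dots,n\}$ and use $\vee,\wedge$ for maximum and minimum. Throughout, $X_1,\dots,X_n$ are independent with law $P$ on a measurable space $\bX$, and $Pf:=\int f\,dP$. An \emph{$\eps$-contaminated sample} is any sequence of random elements $X_1^\eps,\dots,X_n^\eps$ such that $X_i^\eps\neq X_i$ for at most $\eps n$ indices. The estimator under study is
\[\TM(f):=T_k\big(f(X_1^\eps),\dots,f(X_n^\eps)\big).\]

\subsection{Compatible measures and empirical processes}
As in \cite{OR}, a family of functions $\sF\subset L^p(P)$ is \emph{$p$-compatible} with $P$ if it has a countable subfamily from which each member of $\sF$ can be approximated by a sequence converging both pointwise and in $L^p(P)$. Suprema of continuous expressions in $Pf$ and finitely many values of $f$ can then be restricted to that subfamily, so they are measurable. For a $1$-compatible family, let
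\[\Emp_n(\sF):=\Ex\sup_{f\in\sF}\Big|\frac1n\sum_{i=1}^nf(X_i)-Pf\Big|,\qquad \nu_p:=\sup_{f\in\sF}\|f-Pf\|_{L^p(P)}.\]
The moments $\nu_p$ may be infinite. They enter the bounds through
\[\fA(\delta):=\inf_{1\leq q\leq2}\nu_q\,\delta^{1-1/q},\qquad \fB(\delta):=\inf_{p\geq1}\nu_p\,\delta^{1-1/p}\qquad(\delta>0).\]

\section{Uniform mean estimation via trimmed means}\label{sec:uniform}

\begin{problem}[Uniform mean estimation \cite{Minsker}]
Given $\sF$, $\eps$ and $\alpha$, use an $\eps$-contaminated sample from an unknown $P$ to estimate every $Pf$, $f\in\sF$, so that the largest error is small with probability at least $1-\alpha$.
\end{problem}

The theorem we reprove is \cite[Theorem 3.1]{OR}.

\begin{theorem}[Oliveira and Resende; proof in \S\ref{sub:uniform}]\label{thm:main}
Let $\sF$ be $1$-compatible with $P$, with $\Emp_n(\sF)<\infty$. Let $\eps\in[0,1/2)$ and $\alpha\in(0,1)$, and suppose that
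\[k:=\lfloor\eps n\rfloor+\left(\left\lceil\ln\frac2\alpha\right\rceil\vee\left\lceil\frac{(\frac12-\eps)\wedge\eps}{2}\,n\right\rceil\right)<\frac n2.\]
Then, for any $\eps$-contaminated sample, with probability at least $1-\alpha$,
\begin{equation}\label{eq:main}
\sup_{f\in\sF}\big|\TM(f)-Pf\big|\leq C_\eps\left(8\,\Emp_n(\sF)+\fA\Big(\frac{\ln(3/\alpha)}{n}\Big)+\fB(\eps)\right),
\end{equation}
where $C_\eps:=384\big(1+\frac{\eps}{\eps\wedge(1/2-\eps)}\big)$.
\end{theorem}

At $\eps=0$ we take $C_0=384$ and $\fB(0)=0$, which is the strongest reading of the statement. The two moment terms are needed even for a single function; see the discussion in \cite[Section 3]{OR}.

\begin{remark}[Constants and trimming level]
Our proof replaces the coefficients $(8,1,1)$ in \eqref{eq:main} by $(63,33,15)/192$. It works for every integer $k<n/2$ with
\[\lfloor\eps n\rfloor+\ln(1/\alpha)\leq k\leq3\big(\ln(3/\alpha)\vee\eps n\big).\]
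In particular, the extra trimming proportional to $n$ can be dropped. For a single function, a trimming level of this kind appears in \cite{OOR}.
\end{remark}

\begin{remark}[Vector mean estimation]
Let $\bX$ be a separable Banach space, and let $P$ have $P\|\cdot\|<\infty$ and mean $\mu_P$. The dual unit ball $\sF$ is compact and metrizable in the weak$^*$ topology, so it is $1$-compatible with $P$ by dominated convergence. If $\widehat\mu$ minimizes $\mu\mapsto\sup_{f\in\sF}|\TM(f)-f(\mu)|$, the triangle inequality bounds $\|\widehat\mu-\mu_P\|$ by twice the left side of \eqref{eq:main}. This gives \cite[Theorem 4.1]{OR}, by the same reduction as in that paper.
\end{remark}

\section{Quadratic risk minimization}\label{sec:regression}

In this section and in Appendix \ref{app:regression}, observations are pairs $(X,Y)\in\bX\times\R$ with law $P$ and $\Ex Y^2<\infty$. The family $\sF$ of functions on $\bX$ is convex, closed in $L^2$ and $2$-compatible with the law of $X$. To exclude a trivial case, it contains more than one point of $L^2$. Let $\ell_f(x,y):=(f(x)-y)^2$, and let $f^\star$ minimize $P\ell_f$ over $\sF$. Set
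\[u_f:=f-f^\star,\quad r_f:=\|u_f\|_{L^2},\quad \mt_f(x,y):=(y-f^\star(x))\,u_f(x),\quad \zeta_f:=\mt_f-P\mt_f.\]
The moment parameters are
\[\theta:=\sup_{r_f>0}\frac{r_f}{P|u_f|}\geq1,\qquad\kappa_p:=\sup_{r_f>0}\frac{\|\zeta_f\|_{L^p}}{r_f}.\]
Let $\Rad_n(\sG):=\Ex\sup_{g\in\sG}|n^{-1}\sum_i\sigma_ig(X_i,Y_i)|$, where the $\sigma_i$ are independent random signs, independent of the sample. The local classes $\sF_\qd(r):=\{u_f:r_f=r\}$ and $\sF_\mt(r):=\{\zeta_f:r_f\leq r\}$ have critical radii
\begin{align*}
r_\qd&:=\inf\{r>0:\ \sF_\qd(r)\neq\emptyset,\ \Rad_n(\sF_\qd(r))\leq r/(32\theta)\},\\
r_\mt&:=\inf\{r>0:\ \Rad_n(\sF_\mt(r))\leq r^2/(448\theta^2)\}.
\end{align*}
Our method also yields \cite[Theorem 5.1]{OR} with its original constants.

\begin{theorem}[Oliveira and Resende; proof in Appendix \ref{app:regression}]\label{thm:regression}
Let $\alpha\in(0,1)$, $\eps>0$, $t:=\ln(3/\alpha)$ and $k:=\lfloor\eps n\rfloor+(\lceil t\rceil\vee\lceil\eps n/2\rceil)$. Assume $k+t/2\leq n/(96\theta^2)$, and put
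\[K:=\inf_{1\leq q\leq2}\kappa_q\Big(\frac tn\Big)^{1-1/q}+\inf_{p\geq1}\kappa_p\,\eps^{1-1/p},\qquad\Phi:=49152\,\big((r_\qd\vee16r_\mt)+\theta^2K\big).\]
On an event of probability at least $1-\alpha$, every minimizer $\widehat f$ over $\sF$ of $f\mapsto\sup_{g\in\sF}\TM(\ell_f-\ell_g)$ satisfies
\[r_{\widehat f}\leq\Phi\quad\text{and}\quad P\ell_{\widehat f}-P\ell_{f^\star}\leq\Big(1+\frac1{16\theta^2}\Big)\Phi^2.\]
\end{theorem}

In \cite{OR}, both theorems are derived from a technical result on linear combinations of several truncated classes. We neither use nor reprove that result.

\section{Proofs}\label{sec:proofs}

\subsection{Trimming and asymmetric truncation: a master theorem}

We first bound the error for an arbitrary trimming level.

\begin{theorem}[Master theorem]\label{thm:master}
Let $\sF$ be $1$-compatible with $P$, let $t>0$, and let the integer $k$ satisfy $\lfloor\eps n\rfloor+t\leq k<n/2$, where $\eps\in[0,1/2)$. With probability at least $1-e^{-t}$,
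\[\sup_{f\in\sF}\big|\TM(f)-Pf\big|\leq\frac{63\,\Emp_n(\sF)+18\,\fA(t/n)+5\,\fB(k/n)}{1/2-\eps}.\]
\end{theorem}

The proof uses one probabilistic lemma and one deterministic lemma.

\begin{lemma}[Exponential lemma; proof in Appendix \ref{app:lemmata}]\label{lem:exp}
Let $\varphi:\R\to\R$ be bounded and nondecreasing, and suppose that $\varphi$ and $e^\varphi$ are both $L$-Lipschitz, with $L>0$. Let $\sG$ be $1$-compatible with $P$, and suppose that $Pg=0$ and $Pe^{\varphi(g)}\leq1+\eta$ for all $g\in\sG$. Then
\[\ln\Ex\exp\Big(\sup_{g\in\sG}\sum_{i=1}^n\varphi(g(X_i))\Big)\leq n\eta+L\,\Ex\sup_{g\in\sG}\sum_{i=1}^ng(X_i).\]
\end{lemma}

\begin{lemma}[Trimming lemma; proof in Appendix \ref{app:lemmata}]\label{lem:trim}
Let $0\leq b<M$ and $\tau(v):=(v\vee(-b))\wedge M$. Let $y,z\in\R^n$ differ in at most $m$ entries, where $m\leq k<n/2$ are integers. If
\[\sum_{i=1}^n\tau(y_i)\leq S,\qquad\sum_{i=1}^n\tau(-y_i)\leq S\qquad\text{and}\qquad2S\leq(k-m)(M-b),\]
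then
\[|T_k(z)|\leq\frac{S+(k+m)b}{n-k-m}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:master}]
We may assume that the bound is finite. Fix numbers $A>\fA(t/n)$ and $B>\fB(k/n)$. It is enough to prove the bound with $A$ and $B$ in place of the infima, and then let them decrease. Write $m:=\lfloor\eps n\rfloor$ and $E:=\Emp_n(\sF)$. The family $\sG:=\{\pm(f-Pf):f\in\sF\}$ is centered and $1$-compatible, and $\Ex\sup_{g\in\sG}\sum_ig(X_i)=nE$.

\step{First}{choose the truncation levels.}
Let $\tau$ be as in Lemma \ref{lem:trim}, with
\[b:=\frac{nB}{k},\qquad M:=3b+\frac{6nD}{t},\qquad\text{where }D:=21E+6A+B.\]
By the choice of $A$ and $B$, there are $p\geq1$ and $q\in[1,2]$ such that
\[\nu_p^p\leq B\,(nB/k)^{p-1}=Bb^{p-1}\qquad\text{and}\qquad\nu_q^q\leq A\,(nA/t)^{q-1}\leq AM^{q-1}.\]
For every real $v$ we have $\tau(v)\leq v+|v|\mathbf 1\{v<-b\}\leq v+|v|^p/b^{p-1}$. Since $|\tau(v)|\leq|v|\wedge M$, we also have $\tau(v)^2\leq M^{2-q}|v|^q$. Hence
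\begin{equation}\label{eq:moments}
P\tau(g)\leq B\quad\text{and}\quad P[\tau(g)^2]\leq MA\qquad(g\in\sG).
\end{equation}

\step{Second}{apply the exponential lemma.}
Take $\varphi:=3\tau/M$. As $\varphi\leq3$ and $e^3<21$, we may take $L=63/M$. The power series of the exponential gives $e^{3v}\leq1+3v+(e^3-4)v^2\leq1+3v+18v^2$ for $|v|\leq1$. By \eqref{eq:moments},
\[Pe^{\varphi(g)}\leq1+\frac3M(B+6A)\qquad(g\in\sG).\]
The bound in Lemma \ref{lem:exp} is therefore $3nD/M$. By Markov's inequality, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:event}
\sup_{g\in\sG}\sum_{i=1}^n\tau(g(X_i))\leq S:=nD+\frac{tM}{3}=3nD+tb.
\end{equation}

\step{Final}{apply the trimming lemma.}
Our choice of $M$ gives $2S=t(M-b)\leq(k-m)(M-b)$. On the event \eqref{eq:event}, Lemma \ref{lem:trim} thus applies, for every $f\in\sF$, to $y_i=f(X_i)-Pf$ and $z_i=f(X_i^\eps)-Pf$. Since $t+k+m\leq2k$ and $n-k-m\geq n(1/2-\eps)$, it gives
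\[\big|\TM(f)-Pf\big|\leq\frac{3nD+2kb}{n(1/2-\eps)}=\frac{63E+18A+5B}{1/2-\eps}.\qedhere\]
\end{proof}

\subsection{Bounds for uniform mean estimation}\label{sub:uniform}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:master} with $t=\ln(1/\alpha)$, and let $\delta:=\ln(3/\alpha)/n>1/n$. Then $t/n\leq\delta$ and
\[k/n\leq\eps+(\delta\vee\eps)+1/n\leq3(\delta\vee\eps).\]
The functions $\fA$ and $\fB$ are nondecreasing, $\fB\leq\fA$, and $\fB(3s)\leq3\fB(s)$. It follows that $\fB(k/n)\leq3\fA(\delta)+3\fB(\eps)$. With probability at least $1-\alpha$, then,
\begin{equation}\label{eq:better}
\sup_{f\in\sF}\big|\TM(f)-Pf\big|\leq\frac{63\,\Emp_n(\sF)+33\,\fA(\delta)+15\,\fB(\eps)}{1/2-\eps}.
\end{equation}
This implies \eqref{eq:main}, because $\frac1{1/2-\eps}=2\big(1+\frac{\eps}{1/2-\eps}\big)\leq C_\eps/192$.
\end{proof}

\appendix

\section{Proofs of the exponential and trimming lemmata}\label{app:lemmata}

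\begin{proof}[Proof of Lemma \ref{lem:exp}]
By compatibility and monotone convergence, we may assume that $\sG$ is finite. Replacing $g$ by $Lg$ and $\varphi$ by $\varphi(\cdot/L)$, we may also assume that $L=1$.

\step{First}{one observation.}
We claim that, for any real numbers $(a_g)_{g\in\sG}$,
\begin{equation}\label{eq:one}
P\exp\Big(\max_g\{a_g+\varphi(g)\}\Big)\leq\exp\Big(\eta+P\max_g\{a_g+g\}\Big).
\end{equation}
Subtracting a constant from all the $a_g$, we may assume that $\max_ga_g=a_h=0$ for some $h\in\sG$. The function $H:=\max_g\{a_g+g\}$ then satisfies $H\geq h$. Since $a_g\leq0$ and $\varphi$ is $1$-Lipschitz and nondecreasing,
\[a_g+\varphi(g)\leq\varphi(a_g+g)\leq\varphi(H)\qquad\text{for every }g\in\sG.\]
Since $e^\varphi$ is $1$-Lipschitz,
\[e^{\varphi(H)}\leq e^{\varphi(h)}+H-h.\]
Integrate and use $Ph=0$. The left side of \eqref{eq:one} is at most $1+\eta+PH\leq e^{\eta+PH}$, as claimed.

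\step{Final}{replace the summands one at a time.}
Let $\Ex_j$ denote integration over $X_j$ alone, and $\Ex_{>j}$ integration over $X_{j+1},\dots,X_n$. For $0\leq j\leq n$, define the integrable random variables
\[W_j:=\max_g\Big\{\sum_{i\leq j}\varphi(g(X_i))+\sum_{i>j}g(X_i)\Big\},\qquad V_j:=\Ex_{>j}W_j.\]
The sums in $W_j$ and $W_{j-1}$ differ only in their $j$-th term. Taking $a_g$ to be the sum of the other terms, \eqref{eq:one} reads $\Ex_j\exp(W_j-\Ex_jW_{j-1})\leq e^\eta$. Now $V_j-V_{j-1}=\Ex_{>j}(W_j-\Ex_jW_{j-1})$, so Jensen's inequality and Fubini's theorem give
\[\Ex_j\,e^{V_j-V_{j-1}}\leq\Ex_{>j}\,\Ex_j\exp(W_j-\Ex_jW_{j-1})\leq e^\eta.\]
As $V_{j-1}$ does not depend on $X_j$, we get $\Ex e^{V_j}\leq e^\eta\,\Ex e^{V_{j-1}}$. Hence $\Ex e^{V_n}\leq e^{n\eta+V_0}$. This is the assertion, since $V_n=W_n$ and $V_0=\Ex W_0$.
\end{proof}

\begin{remark}
Suppose that $|g|\leq1$ and $Pg^2\leq\sigma^2$ on $\sG$, and let $Z:=\sup_g\sum_ig(X_i)$. For $\lambda>0$, the choice $\varphi(v)=\lambda\,((v\vee(-1))\wedge1)$ gives
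\[\ln\Ex e^{\lambda Z}\leq\lambda e^\lambda\,\Ex Z+n\sigma^2(e^\lambda-1-\lambda).\]
This is a Bernstein-type form of Talagrand's upper tail inequality, which explains why we never need to quote that inequality.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:trim}]
Summing $\tau(v)+\tau(-v)\geq(M-b)\mathbf 1\{v>M\}$ over the entries of $y$ shows that at most $2S/(M-b)\leq k-m$ of them exceed $M$. So for $i\leq n-k+m$ we have $y_{(i)}\leq M$, and hence $y_{(i)}\leq\tau(y_{(i)})$. Also $z_{(i)}\leq y_{(i+m)}$ for $i\leq n-m$, because at least $i$ of the $i+m$ smallest entries of $y$ are unchanged in $z$. Therefore
\[T_k(z)\leq\frac1{n-2k}\sum_{i=k+m+1}^{n-k+m}\tau(y_{(i)})\leq\frac1{n-k-m}\sum_{i=k+m+1}^{n}\tau(y_{(i)})\leq\frac{S+(k+m)b}{n-k-m}.\]
The second inequality holds because appending larger terms cannot decrease an average. The third holds because each of the $k+m$ omitted terms is at least $-b$. The same argument for $-y$ and $-z$ bounds $-T_k(z)$.
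\end{proof}

\section{Bounds for regression}\label{app:regression}

The hypotheses of Theorem \ref{thm:regression} are expressed through Rademacher complexities. To translate them, we use the following standard consequences of symmetrization and contraction \cite[Lemma 11.4 and Theorem 11.6]{BLM}: for $1$-compatible families $\sG$ on $\bX\times\R$ and $\sU$ on $\bX$,
\begin{equation}\label{eq:sym}
\Emp_n(\sG)\leq2\Rad_n(\sG),\qquad\Ex\sup_{u\in\sU}\frac1n\sum_{i=1}^n\big(P|u|-|u(X_i)|\big)\leq2\Rad_n(\sU).
\end{equation}
The split into multiplier and quadratic parts, and the localization at the end, follow \cite{Mendelson,LL,OR}.

\begin{proof}[Proof of Theorem \ref{thm:regression}]
Assume $\Phi<\infty$ and fix $r>\Phi$. It suffices to prove the conclusion with $r$ in place of $\Phi$: one then takes the limit superior of the resulting events along a sequence $r\downarrow\Phi$. Put $\gamma:=r^2/(64\theta^2)$. By convexity, $f^\star+cu_f\in\sF$ for all $f\in\sF$ and $c\in[0,1]$. This shrinking multiplies $u_f$, $r_f$ and $\zeta_f$ by $c$.

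\step{First}{the multiplier part.}
The class $\sF_\mt(r)$ is $1$-compatible, as one sees by shrinking the countable dense subfamily of $\sF$ into the ball $r_f\leq r$. Its moments satisfy $\nu_p\leq r\kappa_p$. Since $\sF_\mt(r)\subset(r/s)\sF_\mt(s)$ for $s\leq r$, \eqref{eq:sym} gives $\Emp_n(\sF_\mt(r))\leq2r\,r_\mt/(448\theta^2)$. We also have $\eps\leq k/n\leq1/4$ and $k\leq3(t\vee\eps n)$. Apply Theorem \ref{thm:master} and simplify as in \eqref{eq:better}. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:mult}
\sup_{r_f\leq r}\big|\TM(\zeta_f)\big|\leq\frac{132\,r}{\theta^2}\,(r_\mt+\theta^2K)\leq\gamma.
\end{equation}

\step{Second}{the quadratic part.}
Let $\sU:=\{u_f/r_f:r_f>r\}$. If this class is empty, the present step is not needed. Otherwise it is $1$-compatible and is contained in $\sF_\qd(s)/s$ for every $s\leq r$, so $\Rad_n(\sU)\leq1/(32\theta)$. For $u\in\sU$ we have $1/\theta\leq P|u|\leq1$, and $g_u:=P|u|-|u|$ satisfies $g_u\leq1$, $Pg_u=0$ and $Pg_u^2\leq1$.

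Apply Lemma \ref{lem:exp} to these functions with
\[\varphi(v)=\lambda\,\big((v\vee(-4\theta))\wedge1\big),\qquad\lambda=\frac1{8\theta},\qquad L=2\lambda.\]
We have $v\vee(-4\theta)\leq v+v^2/(16\theta)$, and $e^w\leq1+w+w^2$ for $w\leq1$. We may therefore take $\eta=\lambda/(16\theta)+\lambda^2$. By \eqref{eq:sym}, Markov's inequality and $t\leq n/(96\theta^2)$, with probability at least $1-e^{-t}$,
\[\sup_{u\in\sU}\frac1n\sum_{i=1}^n\big(g_u(X_i)\vee(-4\theta)\big)\leq\frac1{16\theta}+\lambda+4\Rad_n(\sU)+\frac t{n\lambda}\leq\frac{19}{48\theta}.\]
On this event, take any $I\subset[n]$ of size $n-2k$, and let $J$ be the set of its uncontaminated indices. At most $3k\leq n/(32\theta^2)$ indices lie outside $J$, so
\[\frac1n\sum_{i\in J}|u(X_i)|\geq\frac{31}{32\theta}-\frac{19}{48\theta}-\frac{3k}{n}\cdot4\theta\geq\frac1{4\theta}\qquad(u\in\sU).\]
By the Cauchy--Schwarz inequality, for all such $I$,
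\begin{equation}\label{eq:quad}
\frac1{n-2k}\sum_{i\in I}u_f(X_i^\eps)^2\geq\frac{r_f^2}{16\theta^2}\qquad\text{whenever }r_f>r.
\end{equation}

\step{Final}{localization.}
Suppose that \eqref{eq:mult} and \eqref{eq:quad} both hold, which has probability at least $1-2e^{-t}\geq1-\alpha$. For $v,w\in\R^n$, the map $s\mapsto T_k(w+sv)$ is continuous and piecewise affine, and each of its slopes is an average of $n-2k$ entries of $v$. Hence
\[T_k(w+v)\geq T_k(w)+\min_{\#I=n-2k}\frac1{n-2k}\sum_{i\in I}v_i.\]
We apply this to $\ell_f-\ell_{f^\star}=(-2\zeta_f-2P\mt_f)+u_f^2$, noting that $P\mt_f\leq0$ by the first-order optimality of $f^\star$. If $r_f\leq r$, then
\begin{equation}\label{eq:inside}
\TM(\ell_f-\ell_{f^\star})\geq-2\gamma-2P\mt_f\geq-2\gamma.
\end{equation}
If $r_f=sr$ with $s>1$, then $\zeta_f/s\in\sF_\mt(r)$, and so
\begin{equation}\label{eq:outside}
\TM(\ell_f-\ell_{f^\star})\geq4\gamma s^2-2\gamma s>2\gamma.
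\end{equation}
These two bounds and the definition of $\widehat f$ give
\[\TM(\ell_{\widehat f}-\ell_{f^\star})\leq\sup_{g\in\sF}\TM(\ell_{f^\star}-\ell_g)\leq2\gamma.\]
Now \eqref{eq:outside} forces $r_{\widehat f}\leq r$, and then \eqref{eq:inside} gives $-2P\mt_{\widehat f}\leq4\gamma$. Consequently,
\[P\ell_{\widehat f}-P\ell_{f^\star}=r_{\widehat f}^2-2P\mt_{\widehat f}\leq\Big(1+\frac1{16\theta^2}\Big)r^2.\qedhere\]
\end{proof}

\end{document}
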